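\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\chain}{\rightsquigarrow}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{A short proof of exponential fixation for the coarsening model on $\Z^d$ with biased ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider zero-temperature Glauber dynamics on $\Z^d$ in which ties are resolved in favor of $+1$ with probability $q$, started from independent spins that equal $+1$ with probability $p$. Damron, Petrov and Sivakoff proved that, however small $p>0$ is, all spins fixate at $+1$ once $q$ is close enough to $1$. We give a short, self-contained proof. It shows that the fixation time has an exponential tail in every dimension, which improves their rates and is optimal up to constants. The proof uses a doubling recursion for bootstrap percolation and a count of paths in the spirit of Toom's contour argument. It needs no erosion estimates, no exclusion process and no multiscale analysis of the dynamics.
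\end{abstract}

\section{Introduction}

Fix $d\ge1$ and $p,q\in[0,1]$. In the coarsening model, every vertex $x\in\Z^d$ holds a spin $\sigma^t_x\in\{-1,+1\}$, which is a right-continuous function of the time $t\ge0$. The initial spins are independent, and each is $+1$ with probability $p$. Every vertex has a rate $1$ Poisson clock, and every ring of a clock comes with a coin that shows $+1$ with probability $q$ and $-1$ otherwise. Initial spins, clocks and coins are all independent. At a ring at $x$ at time $t$,
\[
\sigma_x^t=\begin{cases}
+1 & \text{if more than $d$ of the $2d$ neighbors of $x$ have spin $+1$},\\
-1 & \text{if more than $d$ of the $2d$ neighbors of $x$ have spin $-1$},\\
\text{the coin} & \text{otherwise}.
\end{cases}
\]
We write $\PP_{p,q}$ for the underlying probability measure. A ring is \df{adverse} if its coin shows $-1$, whether or not the coin is used. The adverse rings at a vertex form a Poisson process of rate $1-q$.

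\subsection{Main result}

Let $q_c(p,d)$ be the infimum of those $q$ for which $\sigma_0^t\to+1$ almost surely under $\PP_{p,q}$. Our aim is a simple proof of the main theorem of Damron, Petrov and Sivakoff.

\begin{theorem}[Theorem 1.1 in \cite{DPS}]\label{thm:main}
If $d\ge1$ and $0<p<1$, then $q_c(p,d)<1$.
\end{theorem}

It follows by letting $t\to\infty$ in the next bound.

\begin{theorem}\label{thm:rate}
Let $d\ge1$ and $p>0$. There are $q_0<1$ and $C,c>0$ such that
\[
\PP_{p,q}(\sigma_0^s=-1\text{ for some }s\ge t)\le Ce^{-ct}
\qquad\text{for all }q\in[q_0,1]\text{ and }t\ge0.
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:rate} also contains \cite[Theorem~1.3]{DPS}, where the bound for large $t$ is $\exp(-ct/\log^2t)$ if $d=2$, and $\exp(-t^{1/\beta})$ for any $\beta>\min(d-1,3)$ if $d\ge3$. Faster than exponential decay is impossible for $p<1$: with probability $(1-p)e^{-t}$, the origin starts at $-1$ and has no ring before time $t$.
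\end{remark}

Beyond basic properties of Poisson processes, the only result we quote is Harris's inequality \cite{Harris}: if $E$ and $F$ are increasing events determined by finitely many independent Bernoulli variables, then $\PP(E\cap F)\ge\PP(E)\PP(F)$.

\subsection{Background}

For $q=1/2$ and $d\ge2$, Fontes, Schonmann and Sidoravicius \cite{FSS} proved fixation at $+1$ when $p$ is near $1$, and hence at $-1$ when $p$ is near $0$. Theorem~\ref{thm:main} says that a strong enough bias reverses the latter outcome. The proof in \cite{DPS} has three parts. Schonmann's theorem on bootstrap percolation \cite{Sch} first produces large boxes of $+1$ spins. Next, the time needed to erode a box of $-1$ spins is bounded, using a large deviation estimate for ASEP, obtained from Fredholm determinant asymptotics, and the results of \cite{CMST,Lac}. Last, these bounds enter a refinement of the multiscale argument of \cite{FSS}.

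We keep the idea of the first part, including its use of cubes of side $2$ as stable seeds, and prove the bootstrap estimate that it needs. Growth face by face and induction on the dimension are the classical tools for this \cite{vE,AL,Sch}; we arrange them into a single recursion. The other two parts are dropped. In particular, the ASEP estimate \cite[Theorem~1.4]{DPS} is neither used nor reproved here.

What replaces them descends from Toom's Peierls argument for noisy cellular automata \cite{Toom}. Balancing the steps of a contour against a linear function is Toom's idea, and the chains of Section~\ref{sec:chains} are a stripped-down form of the Toom cycles of Swart, Szab\'o and C.~Toninelli \cite{SST}. Continuous-time versions of Toom's theorem appear in \cite{Gray,CL}. The way we count paths, with steps in a cone allowed freely and other steps paid for by bad sites, is familiar from Lipschitz percolation \cite{DDGHS}.

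The closest earlier work is that of Hartarsky and F.~Toninelli \cite{HT} on kinetically constrained models; see also \cite[Section~7.3]{HTbook}. They improve the initial state by bootstrap percolation, renormalize the dynamics to a noisy cellular automaton, and show that its space-time clusters have exponential tails by chaining together disjoint Toom contours. Our overall plan is similar, and Theorem~\ref{thm:rate} could presumably be obtained with their tools, although we have not seen it stated. The simplification here is that a whole cluster is handled by one sequence of bad blocks, subject only to a condition on each increment. Such a condition survives concatenation and loop erasure, so no automaton or contour has to be constructed.

\subsection{Sketch of proof}

Cut space-time into large blocks. A block is good if its clocks ring often and never adversely. In the first layer of blocks we also require an initial state that bootstrap percolation can fill. Bad blocks are rare when $q$ is near $1$ (Sections~\ref{sec:spanning} and~\ref{sec:blocks}).

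Call the sum of the coordinates of a vertex its level. A $-1$ spin in a good block was recently set by at least $d+1$ neighbors with spin $-1$. Two of these are opposite each other, so the spin has one parent a level above it and one a level below it. Tour the resulting family tree as follows: go to the upper parent, tour its tree, jump to the lower parent, tour its tree, and return. The leaves lie in bad blocks. Every move raises the level except the jumps, and there is just one jump between consecutive leaves. Since the tour ends where it began, its length is at most a constant times the number of visits to leaves.

A $-1$ spin at a late time is joined to the first layer by a path of $-1$ spins. In Section~\ref{sec:chains} we string together the tours along this path and erase loops. This gives a long sequence of distinct bad blocks whose steps have bounded average length. A union bound in Section~\ref{sec:finish} shows that such a sequence is exponentially unlikely.

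\section{Spanning of boxes for $p>0$}\label{sec:spanning}

Let $\Lambda_n=\{0,\dots,n-1\}^d$, and call the sets $2y+\Lambda_2$, $y\in\Z^d$, \df{cells}. Fix $\theta\in(0,1]$, and let $A$ be a random union of cells, each included independently with probability $\theta$. Given a cube $Q$, start with $A\cap Q$ occupied, and repeatedly occupy a vertex of $Q$ that has at least $d$ occupied neighbors in $Q$. We say that $Q$ is \df{spanned} if all of it can be occupied in this way. This is an increasing event that depends only on $A\cap Q$. Let $f_d(n)$ be the probability that $\Lambda_n$ is not spanned.

The following is a weak form of Schonmann's estimate \cite{Sch}. We will use only the case $a=0$; the rate serves the induction.

\begin{lemma}\label{lem:span}
For all $d\ge1$ and $a\ge0$, we have $n^af_d(n)\to0$ as $n\to\infty$ along $2,4,8,\dots$.
\end{lemma}

\begin{proof}
We induct on $d$, starting from $f_1(n)=(1-\theta)^{n/2}$. Let $d\ge2$, and write $f=f_d$ and $\delta_n=d2^dnf_{d-1}(n)$. By the induction hypothesis, $n^a\delta_n\to0$ for every $a\ge0$.

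\step{Step 1. A recursion.}
Split $\Lambda_{2n}$ into $2^d$ subcubes of side $n$. A \df{slice} is a subset of a subcube obtained by fixing one coordinate, so there are $d2^dn$ slices. The trace of $A$ on a slice has the law of the $(d-1)$-dimensional model. Hence, with probability at least $1-\delta_n$, every slice is spanned as a $(d-1)$-dimensional cube, that is, with threshold $d-1$.

On this event, a fully occupied subcube fills any subcube that shares a face with it. Indeed, take the slices parallel to that face in order. Each vertex of the current slice has an occupied neighbor in the preceding one, and so needs only $d-1$ more within its own slice. If in addition some subcube is spanned, then $\Lambda_{2n}$ is therefore spanned. The subcubes are spanned independently and there are at least two of them, so Harris's inequality gives
\begin{equation}\label{eq:recursion}
1-f(2n)\ge(1-\delta_n)\bigl(1-f(n)^2\bigr).
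\end{equation}

\step{Step 2. Convergence to zero.}
Put $g=1-f$, so that $1-f^2=g(2-g)$, and fix $\eta\in(0,1)$. The function $r(2-r)$ increases on $[0,1]$ and is at least $(1+\eta)r$ on $[0,1-\eta]$. Since $\delta_n\to0$, \eqref{eq:recursion} implies
\[
g(2n)\ge(1+\eta/2)\min\{g(n),1-\eta\}\qquad\text{for all large }n.
\]
Also $g(n)>0$, because $A$ may contain $\Lambda_n$. Thus $g$ eventually reaches $1-\eta$ and does not fall below it again. As $\eta$ is arbitrary, $f(n)\to0$.

\step{Step 3. The rate.}
By \eqref{eq:recursion}, $f(2n)\le f(n)^2+\delta_n$. So $h(n)=n^af(n)$ satisfies
\[
h(2n)\le2^af(n)h(n)+(2n)^a\delta_n\le\tfrac12h(n)+o(1)
\]
for large $n$, and therefore $h(n)\to0$.
\end{proof}

\section{Good blocks}\label{sec:blocks}

Call a sequence of rings \df{descending} if their times strictly decrease and consecutive rings are at neighboring vertices. The expected number of descending sequences of $k$ rings that begin at a given vertex before time $t$ is $(2d)^{k-1}t^k/k!$, which tends to $0$. So almost surely
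\begin{equation}\label{eq:descent}
\text{there is no infinite descending sequence of rings.}
\end{equation}
We discard a null set, so that \eqref{eq:descent} holds, no two rings are simultaneous, and each clock rings finitely often in bounded time.

From now on $A$ is the union of the cells on which all initial spins are $+1$, so $\theta=p^{2^d}$. Let $L\ge2$ be a power of $2$, let $T>0$, and put $\tau=T/L^d$ and $Q_y=Ly+\Lambda_L$. For $y\in\Z^d$ and an integer $n\ge1$, the \df{block} $(y,n)$ is the set $Q_y\times[nT,(n+1)T)$, and its \df{window} is the time interval $W_n=((n-1)T,(n+1)T]$. The block is \df{good} if the following hold, and \df{bad} otherwise.
\begin{enumerate}
\item[(G1)] No vertex of $Q_y$ has an adverse ring during $W_n$.
\item[(G2)] Every vertex of $Q_y$ has a ring in every interval $(s,s+\tau]\subset W_n$.
\item[(G3)] If $n=1$, then $Q_y$ is spanned.
\end{enumerate}

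\begin{lemma}\label{lem:rare}
Given $p>0$ and $\epsilon\in(0,1)$, one can choose $L$, $T$ and $q_0<1$ so that, for all $q\in[q_0,1]$ and $k\ge0$, any $k$ distinct blocks are all bad with probability at most $\epsilon^{k/2}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:span}, choose $L$ so that (G3) fails with probability at most $\epsilon/3$. Cut $W_n$ into $4L^d$ intervals of length $\tau/2$. If (G2) fails, then some vertex of $Q_y$ has no ring in one of them, which has probability at most $4L^{2d}e^{-\tau/2}$. Choose $T$ to make this at most $\epsilon/3$. Finally, (G1) fails with probability at most $2TL^d(1-q_0)$, and we choose $q_0<1$ to make this at most $\epsilon/3$.

Each block is now bad with probability at most $\epsilon$. Distinct blocks whose indices $n$ have the same parity are bad independently, because their sets $Q_y\times W_n$ are disjoint and (G3) involves only the initial spins in $Q_y$. Among any $k$ blocks, at least $k/2$ have the same parity.
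\end{proof}

The next lemma is all that we need to know about the dynamics in a good block. We write $e_1,\dots,e_d$ for the standard basis of $\Z^d$.

\begin{lemma}\label{lem:parents}
Suppose that $\sigma_x^t=-1$ and that $(x,t)$ lies in a good block $(y,n)$. Then $n\ge2$, the last ring at $x$ up to time $t$ occurs at a time $s\in(t-\tau,t]$, and
\[
\sigma^s_{x+e_i}=\sigma^s_{x-e_i}=-1\qquad\text{for some }i\in\{1,\dots,d\}.
\]
\end{lemma}

\begin{proof}
By (G1), a ring in $Q_y$ during $W_n$ produces a $+1$ whenever at least $d$ neighbors are $+1$.

Suppose that $n=1$. Each vertex of a cell has $d$ neighbors in that cell, so no vertex of $A\cap Q_y$ can be the first of that set to become $-1$ during $W_1$. Thus $A\cap Q_y$ is $+1$ throughout $[0,2T]$. By (G3), we can list $Q_y\setminus A$ as $x_1,\dots,x_r$ so that each $x_j$ has at least $d$ neighbors in $(A\cap Q_y)\cup\{x_1,\dots,x_{j-1}\}$. By induction, $x_j$ is $+1$ throughout $[j\tau,2T]$: every ring at $x_j$ in $((j-1)\tau,2T]$ produces a $+1$, and by (G2) one of them occurs by time $j\tau$. Since $r\tau\le T$, all of $Q_y$ is $+1$ throughout $[T,2T]$. This contradicts $\sigma_x^t=-1$.

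So $n\ge2$. Since $(t-\tau,t]\subset W_n$, the claim about $s$ follows from (G2). The ring at time $s$ produced a $-1$, so at least $d+1$ neighbors of $x$ are $-1$ at that time. They must include one of the $d$ pairs $\{x+e_i,x-e_i\}$.
\end{proof}

\section{Chains of bad blocks}\label{sec:chains}

This section is deterministic. We rescale space-time so that blocks become unit cubes. A \df{minus point} is a point $v=(x/L,t/T)\in\R^{d+1}$ with $x\in\Z^d$, $t\ge T$ and $\sigma_x^t=-1$. Its block is $\floor{v}$, the integer part being taken in each coordinate. For $z\in\R^{d+1}$, let $\norm{z}$ be the maximum norm, let the \df{level} $\ell(z)$ be the sum of the first $d$ coordinates, and set
\[
\varphi(z)=\norm{z}-\ell(z).
\]
We think of $\varphi(z)$ as the cost of a step $z$. It satisfies
\begin{equation}\label{eq:cost}
\varphi(z+z')\le\varphi(z)+\varphi(z')\qquad\text{and}\qquad\varphi(z)\le(d+1)\norm{z}.
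\end{equation}

For minus points $u$ and $v$, a \df{chain} from $u$ to $v$ is a sequence $u,b_1,\dots,b_k,v$ with $k\ge1$, where $b_1,\dots,b_k$ are minus points in bad blocks and
\[
\varphi(b_1-u)\le0,\qquad\varphi(b_{j+1}-b_j)\le d+1\quad(1\le j<k),\qquad\varphi(v-b_k)\le0.
\]
Repetitions are allowed. We write $u\chain v$ if such a chain exists. Chains can be glued:
\begin{equation}\label{eq:glue}
\text{if }u\chain u',\quad\norm{v'-u'}\le1\quad\text{and}\quad v'\chain v,\quad\text{then }u\chain v.
\end{equation}
To see this, concatenate the two chains and omit $u'$ and $v'$. The only new step goes from the point $b$ preceding $u'$ to the point $b'$ following $v'$, and by \eqref{eq:cost},
\[
\varphi(b'-b)\le\varphi(u'-b)+\varphi(v'-u')+\varphi(b'-v')\le d+1.
\]

\begin{lemma}\label{lem:tour}
Every minus point $v$ satisfies $v\chain v$.
\end{lemma}

\begin{proof}
If $v$ is in a bad block, take $k=1$ and $b_1=v$. Otherwise write $v=(x/L,t/T)$, take $s$ and $i$ from Lemma~\ref{lem:parents}, and define the \df{parents} of $v$ by
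\[
v^\pm=\bigl((x\pm e_i)/L,\ s/T\bigr).
\]
They are minus points, since $s>2T-\tau\ge T$. As $0\le(t-s)/T\le1/L$, each of the vectors $v^+-v$ and $v-v^-$ has norm $1/L$ and level $1/L$. Therefore
\begin{equation}\label{eq:free}
\varphi(v^+-v)=\varphi(v-v^-)=0,\qquad\text{while}\qquad\norm{v^--v^+}=2/L\le1.
\end{equation}
Suppose that $v^+\chain v^+$ and $v^-\chain v^-$. Then \eqref{eq:glue} gives a chain from $v^+$ to $v^-$. By \eqref{eq:cost} and \eqref{eq:free}, it remains a chain when both endpoints are replaced by $v$, so $v\chain v$.

It follows that any counterexample to the lemma has a parent which is again a counterexample. Iterating, and recording the ring used at each stage, we would obtain an infinite descending sequence of rings. This contradicts \eqref{eq:descent}.
\end{proof}

\begin{proposition}\label{prop:path}
Let $D=2d+2$. If the block $z_0=(0,n)$ contains a minus point, then there are $m\ge1$ and $z_1,\dots,z_m\in\Z^{d+1}$ such that $z_1,\dots,z_{m-1}$ are distinct bad blocks and
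\begin{equation}\label{eq:length}
n-1\le\sum_{j=1}^m\norm{z_j-z_{j-1}}\le Dm.
\end{equation}
\end{proposition}

\begin{proof}
Let $v$ be a minus point in $z_0$.

\step{Step 1. Tracing back to time $T$.}
A ring, adverse or not, can produce a $-1$ only if some neighbor is $-1$. Starting from $v$, move backward in time at a fixed vertex. On meeting a ring, pass to a neighbor with spin $-1$ and continue from there. By \eqref{eq:descent}, we reach time $T$ after finitely many rings, at some minus point $w$, and all spins along the way are $-1$. Hence $v$ and $w$ are joined by a finite sequence of minus points with consecutive distances at most $1$. Applying Lemma~\ref{lem:tour} and \eqref{eq:glue} along this sequence, in either direction, we get both $v\chain w$ and $w\chain v$.

\step{Step 2. Passing to blocks and erasing loops.}
Take a chain from $v$ to $w$ if $\ell(\floor{w})\le\ell(\floor{v})$, and a chain from $w$ to $v$ otherwise. Replace each of its points by its block. This gives a sequence $a_0,\dots,a_m$ with $\ell(a_m)\le\ell(a_0)$, in which $a_1,\dots,a_{m-1}$ are bad. Rounding changes each increment by a vector of norm at most $1$, so by \eqref{eq:cost},
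\begin{equation}\label{eq:blockcost}
\varphi(a_j-a_{j-1})\le D\qquad\text{for }1\le j\le m.
\end{equation}
As long as $a_i=a_j$ for some $0<i<j<m$, delete $a_{i+1},\dots,a_j$ and relabel. This keeps the endpoints and creates no new increment, so it preserves \eqref{eq:blockcost}. In the end $a_1,\dots,a_{m-1}$ are distinct, and
\[
\sum_{j=1}^m\norm{a_j-a_{j-1}}=\sum_{j=1}^m\varphi(a_j-a_{j-1})+\ell(a_m)-\ell(a_0)\le Dm.
\]
The left side is at least $n-1$, because the endpoints have time coordinates $n$ and $1$. Reading the sequence from the end $\floor{v}=z_0$ completes the proof.
\end{proof}

\section{Exponential fixation}\label{sec:finish}

It remains to count the sequences in Proposition~\ref{prop:path} and apply Lemma~\ref{lem:rare}.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let
\[
K=e^D\sum_{z\in\Z^{d+1}}e^{-\norm{z}},
\]
a finite constant that exceeds $1$ and depends only on $d$. For fixed $z_0$ and $m$, the number of sequences $z_1,\dots,z_m$ obeying the upper bound in \eqref{eq:length} is at most
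\[
\sum_{z_1,\dots,z_m\in\Z^{d+1}}\exp\Bigl(Dm-\sum_{j=1}^m\norm{z_j-z_{j-1}}\Bigr)=K^m.
\]
Take $L$, $T$ and $q_0$ from Lemma~\ref{lem:rare} with $\epsilon=(2K)^{-2}$, and let $q\in[q_0,1]$. Then any $m-1$ distinct blocks are all bad with probability at most $(2K)^{1-m}$. Since \eqref{eq:length} forces $m\ge(n-1)/D$, Proposition~\ref{prop:path} gives, for every $n\ge1$,
\[
\PP_{p,q}\bigl(\sigma_0^s=-1\text{ for some }s\in[nT,(n+1)T)\bigr)
\le\sum_{m\ge(n-1)/D}K^m(2K)^{1-m}\le4K\,2^{-(n-1)/D}.
\]
For $t\ge T$, we sum over $n\ge\floor{t/T}$ to obtain
\[
\PP_{p,q}(\sigma_0^s=-1\text{ for some }s\ge t)\le\frac{4K}{1-2^{-1/D}}\;2^{-(t/T-2)/D}.
\]
For $t<T$ the right side exceeds $1$, so the bound holds for all $t\ge0$. This proves Theorem~\ref{thm:rate} with $c=(\log2)/(DT)$, and with it Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL}
M. Aizenman and J. L. Lebowitz.
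Metastability effects in bootstrap percolation.
\emph{J. Phys. A} \textbf{21} (1988), 3801--3813.

\bibitem{CMST}
P. Caputo, F. Martinelli, F. Simenhaus and F. L. Toninelli.
``Zero'' temperature stochastic 3D Ising model and dimer covering fluctuations: a first step towards interface mean curvature motion.
\emph{Comm. Pure Appl. Math.} \textbf{64} (2011), 778--831.

\bibitem{CL}
S. Chakraborty and J. Y. Lee.
Renormalization for robust memory without synchronization.
arXiv:2610.40651.

\bibitem{DPS}
M. Damron, L. Petrov and D. Sivakoff.
Coarsening model on $\Z^d$ with biased zero-energy flips and an exponential large deviation bound for ASEP.
\emph{Comm. Math. Phys.} \textbf{362} (2018), 185--217. arXiv:1708.05806.

\bibitem{DDGHS}
N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd and M. Scheutzow.
Lipschitz percolation.
\emph{Electron. Commun. Probab.} \textbf{15} (2010), 14--21.

\bibitem{vE}
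A. C. D. van Enter.
Proof of Straley's argument for bootstrap percolation.
\emph{J. Stat. Phys.} \textbf{48} (1987), 943--945.

\bibitem{FSS}
L. R. Fontes, R. H. Schonmann and V. Sidoravicius.
Stretched exponential fixation in stochastic Ising models at zero temperature.
\emph{Comm. Math. Phys.} \textbf{228} (2002), 495--518.

\bibitem{Gray}
L. F. Gray.
Toom's stability theorem in continuous time.
In \emph{Perplexing Problems in Probability}, Birkh\"auser, 1999, 331--353.

\bibitem{Harris}
T. E. Harris.
A lower bound for the critical probability in a certain percolation process.
\emph{Proc. Cambridge Philos. Soc.} \textbf{56} (1960), 13--20.

\bibitem{HTbook}
I. Hartarsky and C. Toninelli.
\emph{Kinetically constrained models}.
arXiv:2412.13634.

\bibitem{HT}
I. Hartarsky and F. L. Toninelli.
Kinetically constrained models out of equilibrium.
arXiv:2212.08437.

\bibitem{Lac}
H. Lacoin.
Approximate Lifshitz law for the zero-temperature stochastic Ising model in any dimension.
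\emph{Comm. Math. Phys.} \textbf{318} (2013), 291--305.

\bibitem{Sch}
R. H. Schonmann.
On the behavior of some cellular automata related to bootstrap percolation.
\emph{Ann. Probab.} \textbf{20} (1992), 174--193.

\bibitem{SST}
J. M. Swart, R. Szab\'o and C. Toninelli.
Peierls bounds from Toom contours.
arXiv:2202.10999.

\bibitem{Toom}
A. L. Toom.
Stable and attractive trajectories in multicomponent systems.
In \emph{Multicomponent Random Systems}, Dekker, 1980, 549--575.

\end{thebibliography}

\end{document}
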